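\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathbf M}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Algebraic shifting inside laminar matroids]{Face numbers, Betti numbers and algebraic shifting inside laminar matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Browder characterized the $h$-vectors of Cohen--Macaulay subcomplexes of a join of boundaries of simplices. Browder and Novik extended this, in characteristic zero, to skeleta of joins of skeleta of simplices. We extend it to all laminar matroids and all fields, answering a question of Browder and Novik. We also treat subcomplexes that are not Cohen--Macaulay: every subcomplex of a laminar matroid can be shifted, inside the matroid, to a vertex decomposable complex with the same face numbers, Betti numbers, depth and regularity. This gives a numerical characterization of the pairs ($f$-vector, Betti vector) of balanced complexes, and of arbitrary subcomplexes of Browder's join. The results fail for general matroids, already in corank three.
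\end{abstract}

\maketitle

\section{Introduction}

A complex on $E=[n]$ is a nonempty family of subsets of $E$ closed under taking subsets. We write $f_{k-1}$ for its number of $k$-element faces and $\beta_j$ for its reduced Betti numbers over a field $\kk$. A \emph{multicomplex} $M$ is a set of monomials closed under taking divisors. Its $F$-vector $\FF(M)=(\FF_0,\FF_1,\dots)$ counts its elements by degree. CM stands for Cohen--Macaulay.

\subsection*{Previous results}
Stanley characterized the $h$-vectors of CM complexes as the $F$-vectors of multicomplexes (see \cite{St}). Stanley and Bj\"orner--Frankl--Stanley \cite{BFS} proved the analogue for balanced complexes. Novik \cite{No} (necessity) and Browder \cite{Br} (sufficiency) treated the join of a simplex with boundaries of simplices on $p_1,\dots,p_m$ vertices. Its $(d-1)$-dimensional CM subcomplexes have the same $h$-vectors as its shellable ones. These are the $F$-vectors of multicomplexes of degree at most $d$ in $n-d$ variables that avoid $x_1^{p_1},\dots,x_m^{p_m}$.

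The strongest extension I know of is due to Browder and Novik \cite[Theorem 1.1]{BN}. They prove the corresponding statement for
\begin{equation}\label{BN}
\{F\subseteq V_1\sqcup\dots\sqcup V_m:\ |F\cap V_i|\le a_i \text{ for all } i,\ |F|\le d\}
\end{equation}
and complexes that are CM over $\mathbb Q$. They ask whether it holds in positive characteristic \cite[end of \S3]{BN}.

When there is no ambient complex, Kalai's algebraic shifting \cite{Ka} goes beyond the CM case. Bj\"orner and Kalai \cite{BK} characterized the pairs $(f,\beta)$ of all complexes. Duval \cite{Du} and Adiprasito--Bj\"orner--Goodarzi \cite{ABG} treated sequentially CM complexes. For colored complexes, Babson and Novik \cite{BaN} defined a shifting that preserves flag face numbers, but it preserves neither Betti numbers nor regularity \cite{Mu,McG}. Chong and Nevo \cite{CN} found the sharp bound for the top Betti number of a balanced complex. They note \cite[\S6]{CN} that no characterization of the pairs $(f,\beta)$ of balanced complexes is known.

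\subsection*{New results}
We allow capacity constraints nested to any depth. A \emph{laminar matroid} is a complex defined by inequalities $|F\cap A|\le c(A)$, where any two of the sets $A$ are nested or disjoint. We use the following normal form. Let $A_1,\dots,A_r$ be nonempty subsets of $E$, with repetitions allowed, such that for $j<i$ either $A_j\subseteq A_i$ or $A_j\cap A_i=\emptyset$. Put
\[
D_i=\{j\le i: A_j\subseteq A_i\},\qquad c_i=|A_i|-|D_i|,\qquad d=n-r,
\]
and assume that all $c_i\ge0$. Let $\deg_i\mu$ be the degree of a monomial $\mu$ in the variables $x_j$, $j\in D_i$. Define
\begin{align*}
\Lambda&=\{F\subseteq E: |F\cap A_i|\le c_i\text{ for all }i\le r\},\\
S&=\{\text{monomials $\mu$ in }x_1,\dots,x_r:\ \deg_i\mu\le c_i\text{ for all }i\le r\}.
\end{align*}
In Section \ref{comb} we check that $\Lambda$ is a matroid of rank $d$ and that every laminar matroid has this form. To get \eqref{BN}, repeat each $V_i$ exactly $|V_i|-a_i$ times and then $E$ exactly $\sum a_i-d$ times. Browder's case is $|V_i|-a_i\le1$.

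\begin{mainthm}\label{A}
For every field $\kk$ and every $h=(1,h_1,\dots,h_d)$, the following are equivalent.
\begin{enumerate}
\item $h$ is the $h$-vector of a $(d-1)$-dimensional subcomplex of $\Lambda$ that is CM over $\kk$.
\item $h$ is the $h$-vector of a pure $(d-1)$-dimensional vertex decomposable (hence shellable) subcomplex of $\Lambda$.
\item $h$ is the $F$-vector of a multicomplex contained in $S$.
\end{enumerate}
The same holds with $(\Lambda,S)$ replaced by any of the pairs $(\Lambda_r(P),P)$ defined in \eqref{LP}.
\end{mainthm}

This contains the $h$-vector characterizations of Browder and Browder--Novik, and it answers the question about positive characteristic. It follows from a theorem about \emph{all} subcomplexes. In Section \ref{comb} we define a class of vertex decomposable subcomplexes of $\Lambda$, called \emph{$\Lambda$-shifted}. Let $\Gamma^{[k]}$ be the subcomplex generated by the $k$-element faces of $\Gamma$.

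\begin{mainthm}\label{B}
For every field $\kk$ there is a map $\Delta$ from subcomplexes of $\Lambda$ to $\Lambda$-shifted complexes with the following properties.
\begin{enumerate}
\item $\Delta$ preserves inclusions and fixes every $\Lambda$-shifted complex.
\item $\Gamma$ and $\Delta\Gamma$ have the same face numbers and the same Betti numbers over $\kk$.
\item The face rings $\kk[\Gamma]$ and $\kk[\Delta\Gamma]$ have the same depth and the same regularity. In particular, $\Gamma$ is CM over $\kk$ if and only if $\Delta\Gamma$ is pure.
\item If $\Gamma$ is sequentially CM over $\kk$, then $h(\Gamma^{[k]})=h((\Delta\Gamma)^{[k]})$ for all $k\le\dim\Gamma+1$.
\end{enumerate}
\end{mainthm}

Corollary \ref{towers} describes the resulting invariants in terms of multicomplexes, for every laminar matroid. We make the description numerical in two cases.
\begin{itemize}
\item[(I)] \emph{Browder's join.} The sets $A_1,\dots,A_r$ are disjoint, with $2\le|A_1|\le\dots\le|A_r|$.
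\item[(II)] \emph{Colored complexes.} $E$ is divided into $d$ color classes of size $s\ge2$, we have $r=d(s-1)$, and $A_j$ is the class numbered $j \bmod d$. Then $S$ consists of the squarefree monomials whose indices are distinct modulo $d$.
\end{itemize}
Let $\PP_k$ be the set of monomials of degree $k$ in $x_1,\dots,x_{n-k}$ whose part in $x_1,\dots,x_r$ lies in $S$. Order it lexicographically, with $x_1>x_2>\cdots$. Let $\partial_k(m)$ be the number of monomials that properly divide at least one of the $m$ smallest elements of $\PP_k$.

\begin{mainthm}\label{C}
Assume \textup{(I)} or \textup{(II)}, and let $\kk$ be any field. Let $f=(f_{-1},\dots,f_{d-1})$ and $\beta=(\beta_{-1},\dots,\beta_{d-1})$ be vectors of nonnegative integers with $f_{-1}=1$. Put
\[
b_k=\sum_{j=k}^d(-1)^{j-k}(f_{j-1}-\beta_{j-1}),\qquad z_k=\beta_{k-1}+b_{k+1}.
\]
Some subcomplex of $\Lambda$ has $f$-vector $f$ and Betti vector $\beta$ if and only if $b_0=0$ and
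\[
0\le z_k\le|\PP_k|,\qquad \partial_k(z_k)\le b_k\qquad(1\le k\le d).
\]
\end{mainthm}

Case (II) with $s=\max(2,f_0)$ characterizes the pairs $(f,\beta)$ of all $d$-colorable complexes. The balanced complexes are those with $f_{d-1}>0$, so this solves the problem noted by Chong and Nevo. Case (I) with $r=0$ is the Bj\"orner--Kalai theorem.

Finally, the word ``laminar'' cannot be dropped.

\begin{mainthm}\label{D}
For every prime $p$ there is a $\mathbb Q$-representable matroid of corank $3$ with a full-dimensional subcomplex $\Gamma$ that is CM over $\mathbb Q$, such that no subcomplex with the same $f$-vector is CM over $\mathbb F_p$. In particular, no such subcomplex is pure and shellable.
\end{mainthm}

\subsection*{Method and conventions}
The use of a partly generic change of coordinates comes from \cite{No,BaN,BN}. The idea of compressing a multicomplex and then transferring it to facets comes from \cite{BFS,Br,BN}. We add two ingredients. The first is a correspondence between faces and monomials that records internal activity along a chain of truncations. The second is a single coordinate system adapted to the whole chain, and hence to all skeleta of $\Lambda$ at once.

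A complex is \emph{vertex decomposable} if it is a simplex (possibly $\{\emptyset\}$), or if it has a vertex whose link and deletion are vertex decomposable and such that no facet of the link is a facet of the deletion \cite{BW}. A pure vertex decomposable complex is shellable, hence CM over every field. If $\Gamma$ is CM, the quotient of its face ring by a linear system of parameters has Hilbert function $h(\Gamma)$ \cite{St}.

\section{Greedy completion in a matroid}

We identify a matroid $L$ on an ordered set $E$ with its complex of independent sets. A \emph{greedy step} adds to $F\in L$ the smallest element outside its closure $\cl(F)$. For $F\in L$ put
\[
U(F)=\{v\in E: v\notin\cl(E_{<v}\cup F_{>v})\},\qquad g(F)=F\cup U(F),\qquad R(F)=F\setminus U(F).
\]
In a direct sum of matroids, these sets are computed separately in each summand. Part (b) below is the classical decomposition by internal activity (see \cite{Bj}).

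\begin{lemma}\label{act}
\textup{(a)} If $G\subseteq F\in L$, then $R(G)\subseteq R(F)$.

\textup{(b)} $g(F)$ is the basis obtained from $F$ by greedy steps. The maps $U,g,R$ are constant on the interval $[R(F),g(F)]$. Hence the intervals $[R(B),B]$, for $B$ a basis, partition $L$.

\textup{(c)} Let $L$ have rank $c\ge1$, and let $L'$ be its truncation to rank $c-1$, with maps $U',R'$. Then $U'(F)\subseteq U(F)$ for $F\in L'$. Fix a basis $B$ of $L$. As $F$ runs over the bases of $L'$ with $g(F)=B$, the number $|R'(F)|$ runs over $|R(B)|,\dots,c-1$, taking each value once.
\end{lemma}

\begin{proof}
Part (a) is monotonicity of closure.

(b) An element $v\notin F$ lies in $U(F)$ exactly when $v\notin\cl(E_{<v}\cup F)$. This is the condition for $v$ to be added by the greedy steps.

Let $u\in U(F)\setminus F$. Clearly $U(F\cup u)\subseteq U(F)$. Suppose $v$ lies in the difference. Then $v<u$, and the exchange axiom gives $u\in\cl(E_{\le v}\cup F_{>v})\subseteq\cl(E_{<u}\cup F_{>u})$, a contradiction. So adding an element of $U(F)$ does not change $U$. The condition $u\in U(F)$ does not depend on whether $u\in F$, so removing such an element does not change $U$ either. This proves (b).

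(c) For $F\in L'$ let $a=\max(g(F)\setminus F)$. We have $v\in U'(F)$ if and only if $v\in U(F)$ and $E_{\le v}\cup F$ does not span $L$. The second condition says that $v<a$. Thus $U'(F)=\{v\in U(F):v<a\}$.

By (b), the bases of $L'$ with $g(F)=B$ are the sets $F=B\setminus a$ with $a\in U(B)$. For these, $|R'(F)|=c-1-|\{v\in U(B):v<a\}|$. Since $|U(B)|=c-|R(B)|$, the claim follows.
\end{proof}

Call a subcomplex $\Gamma\subseteq L$ \emph{greedy} if, whenever $F\subseteq G\in\Gamma$, the set obtained from $F$ by $|G|-|F|$ greedy steps lies in $\Gamma$. For example, a subcomplex closed under $g$ is pure and greedy.

\begin{lemma}\label{vd}
Every greedy subcomplex is vertex decomposable.
\end{lemma}

\begin{proof}
We induct on $|E|$. Truncate $L$ to rank $\dim\Gamma+1$; this does not change the relevant greedy steps. If $L$ now has no circuit, then $\Gamma$ is a simplex.

Otherwise let $v$ be the largest element of some circuit. Then $v\in\cl(E_{<v})$, so no greedy step adds $v$. Hence the deletion of $v$ from $\Gamma$ is greedy in $L\setminus v$. If $v$ is not a vertex of $\Gamma$, we are done. If it is, its link is greedy in $L/v$. Moreover, one greedy step in $L$ takes any face of the link to a larger face of the deletion. So no facet of the link is a facet of the deletion.
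\end{proof}

\section{Faces and monomials}\label{comb}

Extend the sequence by $A_{r+1}=\dots=A_n=E$. Thus $D_i=[i]$ and $c_i=n-i$ for $i>r$. Any two of the sets $D_i$ are nested or disjoint, and $j\in D_i$ implies $D_j\subseteq D_i$. For $0\le i\le n$, define $\Lambda_i$ and $S_i$ like $\Lambda$ and $S$, with $i$ in place of $r$.

We claim that $\Lambda_i$ is a matroid, and that a set $A$ has rank $|A|-|\{j\le i:A_j\subseteq A\}|$ in $\Lambda_i$ whenever each of $A_1,\dots,A_i$ is contained in $A$ or disjoint from $A$. This is clear for $\Lambda_0=2^E$. The matroid $\Lambda_{i-1}$ is the direct sum of its restrictions to $A_i$ and $E\setminus A_i$. By induction the first summand has rank $c_i+1$. Therefore
\begin{equation}\label{trunc}
\text{$\Lambda_i$ arises from $\Lambda_{i-1}$ by truncating the summand on $A_i$ from rank $c_i+1$ to $c_i$,}
\end{equation}
and the claim follows. In particular $\Lambda_i$ has rank $n-i$. For $k\le d$, the bases of $\Lambda_{n-k}$ are the $k$-element faces of $\Lambda$.

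Statement \eqref{trunc} also gives the normal form of an arbitrary laminar matroid. List its constraint sets by increasing size. Repeat each one as often as is needed, possibly not at all, to bring its current rank down to at most its capacity.

\subsection*{The correspondence}
Write $U_i,g_i,R_i$ for the maps of $\Lambda_i$. Let $F\in\Lambda_i$. By \eqref{trunc} and Lemma \ref{act}(c),
\[
\emptyset=R_0(F)\subseteq R_1(F)\subseteq\dots\subseteq R_i(F),\qquad R_j(F)\setminus R_{j-1}(F)\subseteq A_j .
\]
Define
\[
\sigma_i(F)=\prod_{j\le i}x_j^{|R_j(F)\setminus R_{j-1}(F)|},\qquad w_j(F)=|R_j(F)\cap A_j|.
\]
Then $\deg\sigma_i(F)=|R_i(F)|$. For $j\le i$ we have $\deg_j\sigma_i(F)=w_j(F)\le c_j$, so $\sigma_i(F)\in S_i$.

For monomials in $x_1,\dots,x_i$, write $\nu\preceq\mu$ if $\deg_j\nu\le\deg_j\mu$ for all $j\le i$. A \emph{down-set} is a set of such monomials closed downward under $\preceq$. Every down-set is a multicomplex, and $S_i$ is a down-set.

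\begin{proposition}\label{bij}
If $G\subseteq F\in\Lambda_i$, then $\sigma_i(G)\preceq\sigma_i(F)=\sigma_i(g_i(F))$. The map $\sigma_i$ is a bijection from the bases of $\Lambda_i$ onto $S_i$.
\end{proposition}

\begin{proof}
The inequality is Lemma \ref{act}(a). For $j\le i$ we have $F\subseteq g_i(F)\subseteq g_j(F)$. So $R_j(g_i(F))=R_j(F)$ by Lemma \ref{act}(b), which gives the equality.

We prove bijectivity by induction on $i$, the case $i=0$ being trivial. Let $B$ be a basis of $\Lambda_{i-1}$ and let $\mu=\sigma_{i-1}(B)$. Then $\deg_i\mu=|R_{i-1}(B)\cap A_i|$. A basis $F$ of $\Lambda_i$ with $g_{i-1}(F)=B$ has $\sigma_i(F)=\mu x_i^t$, where $t=w_i(F)-\deg_i\mu$. Apply Lemma \ref{act}(c) to the summand on $A_i$. It shows that each $t$ with $0\le t\le c_i-\deg_i\mu$ occurs exactly once. These are precisely the $t$ with $\mu x_i^t\in S_i$.
\end{proof}

In particular, all elements of $S_i$ have degree at most $n-i$. For $i\ge r$, the set $S_i$ consists of the monomials in $x_1,\dots,x_i$ of degree at most $n-i$ whose part in $x_1,\dots,x_r$ lies in $S$.

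For a down-set $P\subseteq S_i$ put
\begin{equation}\label{LP}
\Lambda_i(P)=\{F\in\Lambda_i:\sigma_i(F)\in P\}.
\end{equation}
If $P\neq\emptyset$, this is a complex closed under $g_i$, so it is pure and vertex decomposable. It is the disjoint union of the intervals $[R_i(B),B]$ with $\sigma_i(B)\in P$. Each interval contributes $t^{|R_i(B)|}$ to the $h$-polynomial $\sum_Ft^{|F|}(1-t)^{n-i-|F|}$. Hence
\begin{equation}\label{hF}
h(\Lambda_i(P))=\FF(P).
\end{equation}

\subsection*{Towers}
For $M\subseteq S_{i-1}$ let $M^+=\{\mu x_i^t\in S_i:\mu\in M,\ t\ge0\}$. A \emph{tower} is a sequence $\MM=(M_r,\dots,M_n)$ of possibly empty multicomplexes $M_i\subseteq S_i$ such that
\[
M_{i-1}^+\subseteq M_i\quad(r<i\le n),\qquad M_n=\{1\}.
\]
Towers are a version of the metacomplexes of \cite{ABG}. A tower is \emph{stable} if every $M_i$ is a down-set. The \emph{$\Lambda$-shifted} complexes are the complexes
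\[
\Gamma(\MM)=\bigcup_{i=r}^n\Lambda_i(M_i),\qquad \MM\text{ a stable tower}.
\]

For $F\in\Lambda_i$ we have $\sigma_{i-1}(F)\in M_{i-1}$ if and only if $\sigma_i(F)\in M_{i-1}^+$. So the $(n-i)$-element faces of $\Gamma(\MM)$ are exactly the facets of $\Lambda_i(M_i)$:
\begin{equation}\label{skel}
\Gamma(\MM)^{[n-i]}=\Lambda_i(M_i).
\end{equation}
Since $\Lambda_i(M_i)$ is closed under $g_i$, the complex $\Gamma(\MM)$ is greedy in $\Lambda$. By Lemma \ref{vd} it is vertex decomposable. Note that $\Lambda_r(P)$ is $\Lambda$-shifted for $P\ne\emptyset$, with tower $(P,P^+,P^{++},\dots)$.

\begin{lemma}\label{comp}
\textup{(a)} If $M$ is a multicomplex contained in a down-set $P\subseteq S$, then some down-set contained in $P$ has $F$-vector $\FF(M)$.

\textup{(b)} There is a map $\kappa$ from towers to stable towers that preserves every $\FF(M_i)$, preserves termwise inclusion, and fixes stable towers.
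\end{lemma}

\begin{proof}
For $a\in D_b$ with $a<b$, an \emph{$(a,b)$-move} replaces one factor $x_a$ of a monomial by $x_b$. We first show that a multicomplex in $x_1,\dots,x_i$ is a down-set if and only if it is closed under all moves with $b\le i$. A move increases no $\deg_j$, because $b\in D_j$ implies $a\in D_j$. Conversely, let $\nu\preceq\mu$. By Hall's theorem, the factors $x_b$ of $\nu$ can be matched injectively to factors $x_a$ of $\mu$ with $a\in D_b$. Indeed, any union of sets $D_b$ is a disjoint union of some of them, so Hall's condition follows from the inequalities $\deg_j\nu\le\deg_j\mu$. Thus $\nu$ is obtained by moves from a divisor of $\mu$.

Fix such a pair $(a,b)$ and a multicomplex $M\subseteq S_i$ with $i\ge b$. For $\nu$ free of $x_a$ and $x_b$, let $m(\nu,t)$ be the number of monomials $\nu x_a^sx_b^{t-s}$ in $M$. Put
\[
C_{ab}M=\{\nu x_a^sx_b^{t-s}:0\le s<m(\nu,t)\}.
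\]
We have $m(\nu',t)\ge m(\nu,t)$ if $\nu'\mid\nu$. We also have $m(\nu,t-1)\ge\min(m(\nu,t),t)$, because a proper subset of the degree $t$ monomials in two variables has at least as many divisors of degree $t-1$ as it has elements. These two inequalities show that $C_{ab}M$ is a multicomplex.

The operator $C_{ab}$ preserves $F$-vectors and inclusions. It fixes $M$ exactly when $M$ is closed under $(a,b)$-moves. So it keeps $M$ inside any down-set that contains $M$. When it changes $M$, it increases the sum of the indices of all factors of all elements of $M$. Hence applying all the $C_{ab}$ cyclically ends at a down-set. This proves (a).

For a tower, let $C_{ab}$ act on the $M_i$ with $i\ge b$ and leave the others alone. We check that $M_{i-1}^+\subseteq M_i$ persists. For $i<b$ nothing changes. For $i>b$ we have $C_{ab}(M_{i-1}^+)=(C_{ab}M_{i-1})^+$. For $i=b$, the set $M_{b-1}^+$ is closed under $(a,b)$-moves, so it stays inside $C_{ab}M_b$. There are finitely many towers, so one finite sequence of operators $C_{ab}$ makes all of them stable. Let $\kappa$ be its composite.
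\end{proof}

\section{The tower of a subcomplex}

Let $\KK=\kk(a_{ie})$, with one indeterminate $a_{ie}$ for each $i\le n$ and $e\in A_i$. This field extension changes none of the invariants in Theorem \ref{B}. Put
\[
y_e=\sum_{i:\,e\in A_i}a_{ie}x_i\in\KK[x_1,\dots,x_n],\qquad y^F=\prod_{e\in F}y_e .
\]
Set $a_{ie}=0$ for $e\notin A_i$.

\begin{lemma}\label{hall}
If $B$ is a basis of $\Lambda_i$, the matrix $(a_{je})_{j\le i,\,e\in E\setminus B}$ is invertible. If $B$ is a basis of the restriction $\Lambda_i|A_i$, the matrix $(a_{je})_{j\in D_i,\,e\in A_i\setminus B}$ is invertible.
\end{lemma}

\begin{proof}
Both matrices are square. It suffices to show that, for $B\in\Lambda_i$, the sets $A_j\setminus B$ with $j\le i$ have distinct representatives. Given $I\subseteq[i]$, let $I'$ consist of the $j\in I$ that lie in no $D_l$ with $l\in I\setminus\{j\}$. The sets $A_j$ with $j\in I'$ are disjoint, and the corresponding sets $D_j$ cover $I$. So
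\[
\Big|\bigcup_{j\in I}(A_j\setminus B)\Big|\ge\sum_{j\in I'}(|A_j|-c_j)=\sum_{j\in I'}|D_j|\ge|I|,
\]
and Hall's theorem applies.
\end{proof}

The case $i=n$ shows that $y_1,\dots,y_n$ is a basis of the linear forms. For a subcomplex $\Gamma\subseteq\Lambda$ we may therefore write
\[
I_\Gamma=(y^F:F\notin\Gamma),\qquad \KK[\Gamma]=\KK[x_1,\dots,x_n]/I_\Gamma.
\]
Put $\theta_k=x_{n+1-k}$. The case $i=n-|F|$ of Lemma \ref{hall} says:
\begin{equation}\label{lsop}
\text{for $F\in\Lambda$, the forms $\theta_1,\dots,\theta_{|F|}$ are a basis of the linear forms modulo $(y_e:e\notin F)$.}
\end{equation}

Let $z_k(\Gamma)$ be the dimension of the space of reduced simplicial cycles supported on $k$-element faces. For fully generic forms, the next lemma is the basis of Kalai's symmetric shifting \cite{Ka}; see also \cite{BaN}. Our proof uses only \eqref{lsop}.

\begin{lemma}\label{kos}
Let $1\le k\le d$ and $Q=\KK[\Gamma]/(\theta_1,\dots,\theta_{k-1})$. Then:
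\begin{enumerate}
\item[(a)] multiplication $\theta_k:Q_t\to Q_{t+1}$ is injective for $t\ge k$;
\item[(b)] $\dim Q_k=f_{k-1}(\Gamma)$;
\item[(c)] $\dim(Q/\theta_kQ)_k=z_k(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the faces of $\Gamma$ by decreasing size and sort the monomials in $y$ by their supports. This filters $\KK[\Gamma]$ by graded ideals. The successive quotients are the modules $V_F=y^F\KK[y_e:e\in F]$ for $F\in\Gamma$, on which $y_e$ acts as zero for $e\notin F$.

For $s\le d$, statement \eqref{lsop} determines the Koszul homology $H_p(\theta_1,\dots,\theta_s;V_F)$. If $|F|\ge s$, the sequence is regular on $V_F$, so $H_p=0$ for $p>0$. If $|F|\le s$, then $H_p\cong\bigwedge^p\KK^{s-|F|}$, concentrated in degree $|F|+p\le s$. By the long exact sequences, the higher Koszul homology of every term of the filtration vanishes in degrees greater than $s$.

Take $s=k$. The exact sequence $H_1(\theta_1,\dots,\theta_k;\KK[\Gamma])_{t+1}\to Q_t\xrightarrow{\theta_k}Q_{t+1}$ gives (a).

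Take $s=k-1$. In degree $k$, the functor $H_0$ is exact along the filtration, and only faces with $|F|=k$ contribute. So the $y^F$ with $F\in\Gamma$ and $|F|=k$ form a basis of $Q_k$. This gives (b). In degree $k-1$ only faces with $k-1$ elements contribute, so their monomials span $Q_{k-1}$.

Write $\theta_l=\sum_e\gamma_{le}y_e$. For a tuple $F$ of elements of $E$ let $p(F)=\det(\gamma_{le})_{l\le|F|,\,e\in F}$. For an ordered face $F$, put $u_F=p(F)y^F$; here $p(F)\ne0$ by \eqref{lsop}. Let $G$ be an ordered face with $k-1$ elements. Expansion along the last column gives
\[
\sum_ep(G,e)\,y_e\equiv p(G)\,\theta_k \pmod{\theta_1,\dots,\theta_{k-1}}.
\]
Multiplying by $y^G$ gives $\theta_ku_G=\sum u_{(G,e)}$ in $Q$, where the sum is over $e\notin G$ with $G\cup e\in\Gamma$. So $(Q/\theta_kQ)_k$ is the cokernel of the simplicial coboundary map into the $k$-element faces. Its dimension is $z_k(\Gamma)$.
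\end{proof}

Use the graded reverse lexicographic order with $x_1>\dots>x_n$. Let $N$ be the set of monomials in $x_1,\dots,x_n$ outside $\ini(I_\Gamma)$. Let $N_i$ consist of those that involve only $x_1,\dots,x_i$. For a homogeneous ideal $J\subseteq\KK[x_1,\dots,x_i]$ we have \cite[Proposition 15.12]{Ei}
\begin{equation}\label{rev}
\ini(J+(x_i))=\ini(J)+(x_i),\qquad \ini(J:x_i)=\ini(J):x_i .
\end{equation}
In particular, $N_i$ is the set of standard monomials of $Q^i=\KK[\Gamma]/(x_{i+1},\dots,x_n)$.

\begin{lemma}\label{lead}
Let $1\le j\le n$. Suppose that $\Gamma\subseteq\Lambda\cap\Lambda_j$ and that $w_j(F)\le a$ for all $F\in\Gamma$. Then $\deg_j\mu\le a$ for all $\mu\in N$. In particular, $N_r\subseteq S$ for every $\Gamma\subseteq\Lambda$.
\end{lemma}

\begin{proof}
Let $L=\Lambda_j|A_j$, a direct summand of $\Lambda_j$ of rank $c_j$. Let $W=\{F\in L:|R(F)|\le a\}$, with $R$ computed in $L$. This complex is closed under greedy completion, so it is CM by Lemma \ref{vd}. Its partition into intervals shows that $h_t(W)=0$ for $t>a$. Every face of $\Gamma$ inside $A_j$ lies in $W$. So the Stanley--Reisner ideal $I_W\subseteq\KK[y_e:e\in A_j]$ is contained in $I_\Gamma$.

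Define $\pi:\KK[y_e:e\in A_j]\to\KK[x_l:l\in D_j]$ by $\pi(y_e)=\sum_{l\in D_j}a_{le}x_l$. By Lemma \ref{hall}, for each facet $B$ of $W$ the forms $\pi(y_e)$, $e\in A_j\setminus B$, are a basis of the linear forms of the target. Hence $\pi$ is onto, and its kernel is generated by $c_j$ linear forms that stay independent on restriction to each facet of $W$. They are therefore a system of parameters for $\KK[W]$. It follows that $\pi(I_W)$ contains every monomial of degree $a+1$ in the variables $x_l$, $l\in D_j$.

For $e\in A_j$ we have $y_e\equiv\pi(y_e)$ modulo $(x_{j+1},\dots,x_n)$. Indeed, a set $A_l$ with $l\le j$ meets $A_j$ only if $l\in D_j$. So all the monomials just found vanish in $Q^j$, and none of them lies in $N$. For the last assertion take $j\le r$ and $a=c_j$.
\end{proof}

For $r<i\le n$ let
\[
T_i=\{\mu\in N_i:\mu x_i^s\notin N\text{ for some }s\},
\]
and put $T_r=N_r$ and $T_{n+1}=\emptyset$. By \eqref{rev}, for $i>r$ the set $T_i$, counted by degree, gives the Hilbert function of the submodule $(0:x_i^\infty)$ of $Q^i$. Lemma \ref{kos}(a) for $i>r$, and Lemma \ref{lead} for $i=r$, give
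\begin{equation}\label{star}
\deg\mu\le n-i\quad\text{for all }\mu\in T_i .
\end{equation}
Define
\[
M_i(\Gamma)=\{\mu\in N_i\setminus T_{i+1}:\deg\mu\le n-i\}\qquad(r\le i\le n).
\]

\begin{proposition}\label{main}
\textup{(a)} $\MM(\Gamma)=(M_i(\Gamma))_i$ is a tower, and it is increasing in $\Gamma$.

\textup{(b)} For $0\le k\le d$ we have $|M_{n-k}(\Gamma)|=f_{k-1}(\Gamma)$ and $\FF_k(M_{n-k}(\Gamma))=z_k(\Gamma)$.

\textup{(c)} The vectors $\FF(M_i(\Gamma))$ determine the depth and the regularity of $\KK[\Gamma]$.

\textup{(d)} If $\MM$ is a stable tower, then $\MM(\Gamma(\MM))=\MM$.
\end{proposition}

\begin{proof}
In (a)--(c) write $M_i=M_i(\Gamma)$.

(a) Clearly $M_n=\{1\}$. For $i<n$, the set $M_i$ consists of the monomials $\mu$ in $x_1,\dots,x_i$ of degree at most $n-i$ such that $\mu x_{i+1}^t\in N$ for all $t$. So it is a multicomplex, and it grows with $N$, hence with $\Gamma$. It lies in $S_i$ by Lemma \ref{lead}.

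Let $\mu\in M_{i-1}$ with $r<i<n$. Then $\mu x_i^s\in N_i$ for all $s$. For large $s$, \eqref{star} gives $\mu x_i^s\notin T_{i+1}$, so $\mu x_i^sx_{i+1}^t\in N$ for all $t$. Taking divisors, this holds for all $s$. Hence $M_{i-1}^+\subseteq M_i$. For $i=n$ the inclusion is trivial.

(b) The case $k=0$ is trivial. Let $k\ge1$ and $i=n-k$. By \eqref{star}, the set $T_{i+1}$ has no element of degree $k$. So $\mu\mapsto\mu x_{i+1}^{k-\deg\mu}$ is a bijection from $M_i$ onto the degree $k$ part of $N_{i+1}$. For the same reason, $M_i$ and $N_i$ agree in degree $k$. Now apply Lemma \ref{kos}(b),(c).

(c) Put $M_{r-1}^+=\emptyset$. For $i>r$, a monomial $\mu\in N_i$ of degree at most $n-i$ lies in $M_{i-1}^+$ exactly when $\mu\notin T_i$. Together with \eqref{star} this gives
\[
M_i\setminus M_{i-1}^+=T_i\setminus T_{i+1}\qquad(r\le i\le n).
\]
So the $F$-vectors of the tower determine how many elements of each degree $T_i\setminus T_{i+1}$ has. They therefore determine the largest $i$ with $T_i\ne\emptyset$, and the largest degree occurring in $\bigcup_iT_i$.

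If $i$ is largest with $T_i\neq\emptyset$, then $x_n,\dots,x_{i+1}$ is a regular sequence, and $Q^i$ has a nonzero submodule of finite length. Hence $\depth\KK[\Gamma]=n-i$.

If $x$ is a linear form and $(0:_Qx)$ has finite length, then $\reg Q=\max(\reg(0:_Qx),\reg Q/xQ)$ \cite[Proposition 20.20]{Ei}. Also $(0:_Qx)$ and $(0:_Qx^\infty)$ have the same top degree. Apply this to $x_n,\dots,x_{r+1}$ in turn, ending at the finite length module $Q^r$. It follows that $\reg\KK[\Gamma]$ is the largest degree occurring in $\bigcup_iT_i$.

(d) Let $\MM=(M_i)$ be stable, let $\Gamma=\Gamma(\MM)$, and let $\mu\in M_i$. Put $P=\{\nu\in S_i:\nu\preceq\mu\}$ and $\Gamma'=\Lambda_i(P)\subseteq\Gamma$. On $\Gamma'$ we have $w_j\le\deg_j\mu$ for all $j\le i$. So $M_i(\Gamma')\subseteq P$ by Lemma \ref{lead}. By (b) and Proposition \ref{bij}, the two sets have the same size, so they are equal. Thus $\mu\in M_i(\Gamma')\subseteq M_i(\Gamma)$. We have shown that $M_i\subseteq M_i(\Gamma)$. By \eqref{skel} and (b), both sets have $f_{n-i-1}(\Gamma)$ elements.
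\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\Delta\Gamma$ be the $\Lambda$-shifted complex of the stable tower $\kappa(\MM(\Gamma))$. Part (1) follows from Lemma \ref{comp}(b) and Proposition \ref{main}(a),(d).

By Proposition \ref{main}(d) we have $\MM(\Delta\Gamma)=\kappa(\MM(\Gamma))$. So the towers of $\Gamma$ and $\Delta\Gamma$ have the same $F$-vectors. By Proposition \ref{main}(b),(c), the two complexes have the same face numbers, the same numbers $z_k$, the same depth and the same regularity. They have the same Betti numbers because $\beta_{k-1}=z_k-(f_k-z_{k+1})$. A vertex decomposable complex is CM exactly when it is pure. This proves (2) and (3).

If $\Gamma$ is sequentially CM, then $\Gamma^{[k]}$ is CM for all $k\le\dim\Gamma+1$ \cite{Du}. So $\Delta(\Gamma^{[k]})$ is pure of dimension $k-1$. It lies in $\Delta\Gamma$ and has the same number of $k$-element faces. Hence it equals $(\Delta\Gamma)^{[k]}$, which proves (4).
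\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $P\subseteq S$ be a nonempty down-set; the case $P=S$ gives $\Lambda_r(P)=\Lambda$. The implication (2)$\Rightarrow$(1) is standard. The implication (3)$\Rightarrow$(2) follows from Lemma \ref{comp}(a) and \eqref{hF}.

For (1)$\Rightarrow$(3), let $\Gamma\subseteq\Lambda_r(P)$ be CM of dimension $d-1$. By Theorem \ref{B}, the complex $\Delta\Gamma$ is pure and lies in $\Delta(\Lambda_r(P))=\Lambda_r(P)$. By \eqref{skel}, it equals $\Lambda_r(M)$ for a down-set $M\subseteq P$. Then $h(\Gamma)=h(\Delta\Gamma)=\FF(M)$.
\end{proof}

\begin{corollary}\label{towers}
Let $\Lambda$ be any laminar matroid and $\kk$ any field, and let $\MM$ range over all towers.
\begin{enumerate}
\item The sequences $(f_{k-1}(\Gamma),z_k(\Gamma))_{0\le k\le d}$ of subcomplexes $\Gamma\subseteq\Lambda$ are exactly the sequences $(|M_{n-k}|,\FF_k(M_{n-k}))_{0\le k\le d}$.
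\item The arrays $(h(\Gamma^{[k]}))_{0\le k\le d}$ of sequentially CM subcomplexes $\Gamma\subseteq\Lambda$ are exactly the arrays $(\FF(M_{n-k}))_{0\le k\le d}$. Here $h(\Gamma^{[k]})=0$ if $\Gamma$ has no $k$-element face.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{comp}(b) we may restrict to stable towers. Part (1) is then Proposition \ref{main}(b),(d). Part (2) follows from Theorem \ref{B}(4), \eqref{hF} and \eqref{skel}, since vertex decomposable complexes are sequentially CM.
\end{proof}

\section{Proof of Theorem \ref{C}}

In this section $<$ is the pure lexicographic order with $x_1>x_2>\cdots$, used also between monomials of different degrees. A proper divisor of $\mu$ is smaller than $\mu$.

Call a multicomplex $X$ \emph{Macaulay} if, for every multicomplex $M\subseteq X$, taking the $\FF_t(M)$ smallest elements of $X$ in each degree $t$ gives a multicomplex. We use three published results.
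\begin{itemize}
\item In case (I), $S$ is Macaulay. This is the Clements--Lindstr\"om theorem \cite{CL}.
\item In case (II), $S$ is Macaulay. This is the Frankl--F\"uredi--Kalai theorem \cite{FFK}; see \cite{MM} or \cite{Ch} for this formulation.
\item If $X$ is Macaulay and $x$ is a new smallest variable, then $\{\mu x^t:\mu\in X,\ t\ge0\}$ is Macaulay. This is due to Mermin and Peeva \cite[Theorem 4.1]{MP}, and independently to Shakin (see \cite{Ch}).
\end{itemize}
Note that $\PP_k$ is the degree $k$ part of $S_{n-k}$, and that $f_{k-1}=b_k+z_k$.

\subsection*{Necessity}
Let $\Gamma\subseteq\Lambda$ have invariants $(f,\beta)$. Then $b_k$ is the rank of the boundary map on $k$-element faces. So $b_0=0$ and $z_k=z_k(\Gamma)$. By Proposition \ref{main}(b), the multicomplex $M_{n-k}(\Gamma)\subseteq S_{n-k}$ has $z_k$ elements of degree $k$ and $b_k$ elements of lower degree. By the three results above, there is a multicomplex with the same counts whose degree $k$ part consists of the $z_k$ smallest elements of $\PP_k$. Hence $0\le z_k\le|\PP_k|$ and $\partial_k(z_k)\le b_k$.

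\subsection*{Sufficiency}
Fix $1\le k\le d$, and put $i=n-k$ and $Y_k=\{\nu\in S_i:\deg\nu<k\}$.

\smallskip\noindent
\emph{Claim. If $\nu\in Y_k$, $\mu\in\PP_k$ and $\nu<\mu$, then $\nu$ divides some $\nu'\in\PP_k$ with $\nu'\le\mu$.}
\smallskip

If $i>r$, take $\nu'=\nu x_i^{k-\deg\nu}$. If $\nu$ and $\mu$ differ in some exponent before that of $x_i$, then $\nu'<\mu$. Otherwise $\nu'=\mu$.

Now let $i=r$, so that $k=d$. In case (I), an element of $\PP_d$ is divisible by every element of $S$, so we can take $\nu'=\mu$. In case (II), obtain $\nu'$ by multiplying $\nu$ by the last variable of each color missing from $\nu$. These variables are among $x_{r-d+1},\dots,x_r$. If $\nu$ and $\mu$ differ in the first $r-d$ variables, then $\nu'<\mu$. Otherwise $\nu'=\mu$, since an element of $\PP_d$ is determined by its part in those variables. This proves the claim.

Assume the conditions of the theorem. Let $Z_k$ consist of the $z_k$ smallest elements of $\PP_k$. Since $z_0=f_{-1}-b_0=1$, we have $Z_0=\{1\}$. The map
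\[
\eta:Y_k\to\PP_{k-1},\qquad \nu\mapsto\nu x_{i+1}^{k-1-\deg\nu},
\]
is an order-preserving bijection. Also $0\le b_k\le z_{k-1}\le|\PP_{k-1}|$, because $z_{k-1}=\beta_{k-2}+b_k$. So we may let $B_k$ consist of the $b_k$ smallest elements of $Y_k$, and then $\eta(B_k)\subseteq Z_{k-1}$.

Put $M_i=B_k\cup Z_k$ and $M_n=\{1\}$. The set $B_k$ is closed under divisors. By the claim, the proper divisors of elements of $Z_k$ form an initial segment of $Y_k$. Its length is $\partial_k(z_k)\le b_k$, so it lies in $B_k$. Thus each $M_i$ is a multicomplex.

Every element of $M_i^+$ divides an element of $\eta(B_k)\subseteq M_{i+1}$. So $(M_i)$ is a tower, with $|M_{n-k}|=f_{k-1}$ and $\FF_k(M_{n-k})=z_k$. By Corollary \ref{towers}(1), some subcomplex of $\Lambda$ has these face numbers and cycle dimensions. Its Betti vector is therefore $\beta$. \qed

\section{Proof of Theorem \ref{D}}

\subsection*{The matroid}
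Attach a disc to a circle by a map of degree $p$. Let $X$ be a flag triangulation of the resulting space, for example a barycentric subdivision. Let $V$ be its vertex set, let $\mathcal H$ be the set of pairs in $V$ that are not edges, and put $m=|\mathcal H|$.

Place $V$ in the rational projective plane with no three points collinear. For each edge $ab$ of $X$ in turn, choose a new rational point $q_{ab}$ on the line $ab$ and on no other line spanned by earlier points. Then the triples $\{a,b,q_{ab}\}$ are the only collinear ones. Replace each $q_{ab}$ by $t\ge2$ parallel copies. This gives a rank $3$ matroid $L$ on a set $E$ of size $n$. By construction,
\begin{equation}\label{pairs}
\text{a pair $H\subseteq E$ lies in $\mathcal H$ if and only if every triple containing $H$ is a basis of $L$.}
\end{equation}
Our matroid is the dual $L^*$. It is representable over $\mathbb Q$, it has rank $d=n-3$, and its facets are the complements of the bases of $L$. Choose $t$ so large that $d-1\ge\max(m,|V|)$.

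\subsection*{The subcomplex}
Let $\Sigma$ be the complex with facets $E\setminus H$ for $H\in\mathcal H$, and let $\Gamma$ be its $(d-1)$-skeleton. By \eqref{pairs}, $\Gamma\subseteq L^*$. The complex $\Sigma$ is the join of a simplex with the Alexander dual of $X$. By Terai's formula \cite{Te}, $\kk[\Sigma]$ has projective dimension $\reg\kk[X]+1$. Hence $\depth\kk[\Sigma]=d+2-\reg\kk[X]$.

The $2$-dimensional complex $X$ carries a nonzero $2$-cycle exactly in characteristic $p$. By Hochster's formula \cite[Theorem 5.5.1]{BH}, $\reg\kk[X]$ is $3$ in characteristic $p$ and at most $2$ otherwise. The $(d-1)$-skeleton of $\Sigma$ is CM if and only if $\depth\kk[\Sigma]\ge d$ (see \cite[\S5.1]{BH}). So $\Gamma$ is CM over $\mathbb Q$ but not over $\mathbb F_p$.

The $h$-numbers of $\Gamma$ are the partial sums of those of $\Sigma$. The latter add up to $m$ and vanish in degrees above $|V|-2$. Thus
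\[
h_{d-1}(\Gamma)=h_d(\Gamma)=m\le d-1.
\]

\subsection*{Uniqueness}
Suppose $\Gamma'\subseteq L^*$ has the same $f$-vector as $\Gamma$ and is CM over $\mathbb F_p$, hence over $\kk=\overline{\mathbb F}_p$. We show that $\Gamma'=\Gamma$, which is a contradiction.

Choose linear forms $\ell_e$, $e\in E$, in $A=\kk[t_0,t_1,t_2]$, any three of which are independent. Let $J\subseteq A$ be the image of the Stanley--Reisner ideal of $\Gamma'$ under $y_e\mapsto\ell_e$. The kernel of this map is generated by a linear system of parameters for $\kk[\Gamma']$. So $A/J$ has Hilbert function $h(\Gamma)$.

Let $J'$ be the ideal generated by $J_{d-1}$. Since $m\le d-1$, Macaulay's bound \cite[Theorem 4.2.10]{BH} gives $\dim(A/J')_d\le m$. As $J'\subseteq J$, equality holds and $J'_d=J_d$. By Gotzmann's persistence theorem \cite[Theorem 4.3.3]{BH}, $\dim(A/J')_j=m$ for all $j\ge d-1$. So $J'$ defines a subscheme $Y\subseteq\mathbb P^2$ of length $m$. For every triple $B$ with $E\setminus B\notin\Gamma'$, the form $\phi_B=\prod_{e\notin B}\ell_e$ lies in $J_d=J'_d$.

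Let $\xi$ be a point of $Y$ and put $H=\{e:\ell_e(\xi)=0\}$, so that $|H|\le2$. For every triple $B\supseteq H$ we have $\phi_B(\xi)\neq0$. Hence $E\setminus B\in\Gamma'$, and $B$ is a basis of $L$. If $|H|\le1$, some such triple contains two parallel elements, which is impossible. So $H=\{a,b\}\in\mathcal H$ by \eqref{pairs}.

Let $e,e'$ be parallel elements. The triples $\{a,e,e'\}$ and $\{b,e,e'\}$ are not bases of $L$, so their forms $\phi_B$ lie in $J'$. Near $\xi$, these forms are unit multiples of $\ell_b$ and $\ell_a$. Hence $Y$ is reduced at $\xi$.

Thus $Y$ consists of $m$ distinct points, each determined by its pair $H\in\mathcal H$. Since $|\mathcal H|=m$, every pair occurs. So $\Gamma'$ contains every $d$-element subset of every set $E\setminus H$ with $H\in\mathcal H$; that is, $\Gamma\subseteq\Gamma'$. The $f$-vectors agree, so $\Gamma'=\Gamma$. \qed

\begin{thebibliography}{99}

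\bibitem{ABG} K. Adiprasito, A. Bj\"orner and A. Goodarzi, \emph{Face numbers of sequentially Cohen--Macaulay complexes and Betti numbers of componentwise linear ideals}, J. Eur. Math. Soc. 19 (2017).

\bibitem{BaN} E. Babson and I. Novik, \emph{Face numbers and nongeneric initial ideals}, Electron. J. Combin. 11(2) (2006), R25.

\bibitem{Bj} A. Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, in Matroid Applications, Cambridge Univ. Press, 1992.

\bibitem{BFS} A. Bj\"orner, P. Frankl and R. Stanley, \emph{The number of faces of balanced Cohen--Macaulay complexes and a generalized Macaulay theorem}, Combinatorica 7 (1987), 23--34.

\bibitem{BK} A. Bj\"orner and G. Kalai, \emph{An extended Euler--Poincar\'e theorem}, Acta Math. 161 (1988), 279--303.

\bibitem{BW} A. Bj\"orner and M. Wachs, \emph{Shellable nonpure complexes and posets II}, Trans. Amer. Math. Soc. 349 (1997).

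\bibitem{Br} J. Browder, \emph{Shellable complexes from multicomplexes}, arXiv:0812.4562.

\bibitem{BN} J. Browder and I. Novik, \emph{Face numbers of generalized balanced Cohen--Macaulay complexes}, Combinatorica 31 (2011); cited from arXiv:0909.1134.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, revised ed., Cambridge Univ. Press, 1998.

\bibitem{Ch} K. F. E. Chong, \emph{Hilbert functions of colored quotient rings and a generalization of the Clements--Lindstr\"om theorem}, arXiv:1403.3158.

\bibitem{CN} K. F. E. Chong and E. Nevo, \emph{Flag complexes and homology}, arXiv:1908.08308.

\bibitem{CL} G. Clements and B. Lindstr\"om, \emph{A generalization of a combinatorial theorem of Macaulay}, J. Combin. Theory 7 (1969), 230--238.

\bibitem{Du} A. Duval, \emph{Algebraic shifting and sequentially Cohen--Macaulay simplicial complexes}, Electron. J. Combin. 3 (1996), R21.

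\bibitem{Ei} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem{FFK} P. Frankl, Z. F\"uredi and G. Kalai, \emph{Shadows of colored complexes}, Math. Scand. 63 (1988), 169--178.

\bibitem{Ka} G. Kalai, \emph{Algebraic shifting}, in Computational Commutative Algebra and Combinatorics, Adv. Stud. Pure Math. 33, 2002.

\bibitem{McG} D. McGinnis, \emph{Multi-graded generic initial ideals, regularity, and the optimal colorful fractional Helly theorem for $d$-Leray complexes}, arXiv:2608.25891.

\bibitem{MM} J. Mermin and S. Murai, \emph{Betti numbers of lex ideals over some Macaulay-Lex rings}, J. Algebraic Combin. 31 (2010), 299--318.

\bibitem{MP} J. Mermin and I. Peeva, \emph{Lexifying ideals}, Math. Res. Lett. 13 (2006).

\bibitem{Mu} S. Murai, \emph{Betti numbers of strongly color-stable ideals and squarefree strongly color-stable ideals}, J. Algebraic Combin. 27 (2008), 383--398.

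\bibitem{No} I. Novik, \emph{On face numbers of manifolds with symmetry}, Adv. Math. 192 (2005).

\bibitem{St} R. Stanley, \emph{Combinatorics and Commutative Algebra}, 2nd ed., Birkh\"auser, 1996.

\bibitem{Te} N. Terai, \emph{Alexander duality theorem and Stanley--Reisner rings}, RIMS K\^oky\^uroku 1078 (1999).

\end{thebibliography}

\end{document}
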